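# Exact peakon solutions of the Novikov and Geng–Xue equations on the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the multipeakon ODEs of the Novikov and Geng–Xue equations on the circle, for any number of peakons and any signs of the amplitudes. For generic Novikov data, and for generic interlacing or overlapping Geng–Xue data, the positions and amplitudes are expressed by theta functions of a trigonal curve. For all configurations and all data, on the circle as well as on the line, the solution is given by one Fredholm determinant formula. Overlapping Geng–Xue peakons turn out to be Lax integrable once each site carries one additional variable. As an application, every periodic Novikov peakon–antipeakon solution extends to all times through pairwise collisions, and generic solutions are quasi-periodic in a moving frame.

## 1 Introduction

The Geng–Xue (GX) equation [7] is the system

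$$
\begin{aligned}
m_t+\bigl((um)_x+2u_xm\bigr)v&=0, & m&=u-u_{xx},\\
n_t+\bigl((vn)_x+2v_xn\bigr)u&=0, & n&=v-v_{xx}.
\end{aligned}
\tag{1.1}
$$

For $u=v$ it becomes the Novikov equation [10, 19]. Both equations have solutions made of peaked waves,

$$
u=\sum_k m_k(t)\,e^{-|x-x_k(t)|},\qquad v=\sum_k n_k(t)\,e^{-|x-x_k(t)|}.
\tag{1.2}
$$

On the line the sum is over $1\le k\le N$. On a circle of length $\ell$ it is over $k\in\mathbf Z$, with $x_{k+N}=x_k+\ell$ and $N$-periodic amplitudes. Initially the positions are strictly increasing and $(m_k,n_k)\ne(0,0)$.

The survey of Lundmark and Szmigielski [17] explains how inverse spectral problems lead to explicit formulas for such solutions on the line. It also records two limits of that theory. No exact formulas were available for Novikov peakon–antipeakon solutions on the circle [17, Remark 4.4]. Moreover, GX peakons had to be *non-overlapping*, meaning $m_kn_k=0$, and it was left open whether the Lax pair yields integrable ODEs without this restriction [17, Section 5]. We settle both questions.

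In Section 2 we derive the equations of motion for overlapping peakons (Theorem 2.1). They contain a fourth variable $\sigma_k$ at each site, which is not determined by the profiles $u$ and $v$. In Section 3 we solve these equations for all initial data by a scalar integral equation (Theorem 3.2). On the line this gives a single finite determinant formula, covering non-interlacing configurations and multiple eigenvalues without separate limiting procedures.

Section 4 contains the main result, Theorem 4.1, which gives the generic periodic solution in closed form. The positions, for example, are

$$
x_k(t)=\text{const}+\nu t+\frac12\ln\frac{\theta(z^++kV'+tV)}{\theta(z^-+kV'+tV)},
$$

where $\theta$ is the theta function of a curve of genus $2N-2$ and the vectors $z^\pm,V',V$ are computed from the initial data. In Section 5 we use the formulas to describe periodic Novikov solutions for all time (Theorem 5.1). Earlier work, and the origin of the methods, are discussed in Section 6.

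## 2 The Geng–Xue equation and overlapping peakons

We call the interval $x_k<x<x_{k+1}$ *gap* $k$; on the line, gaps $0$ and $N$ are unbounded. In gap $k$,

$$
u=a_ke^x+b_ke^{-x},\qquad a_k=\sum_{j>k}m_je^{-x_j},\qquad b_k=\sum_{j\le k}m_je^{x_j},
$$

and likewise $v=c_ke^x+d_ke^{-x}$ with $n_j$ in place of $m_j$. At a site, brackets denote the jump from the left gap to the right gap, and a bar denotes the mean of the two values. These conventions remain meaningful when neighbouring sites coincide.

Put $f=-\psi_3/z$, $g=\psi_2$ and $\lambda=-z^2$ in the Lax pair of [7], as written in [17, Section 5]. The spatial problem becomes

$$
f-f_{xx}=ng,\qquad g_x=\lambda mf,
$$

and inside a gap the time evolution is

$$
f_t=vh,\qquad g_t=h+wg,\qquad h=\frac g\lambda+u_xf-uf_x,\qquad w=uv_x-u_xv.
\tag{2.1}
$$

There $f=\alpha e^x+\beta e^{-x}$, while $g$, $h$ and $w$ do not depend on $x$. Omitting the gap index, we can write (2.1) as

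$$
\dot\alpha=ch,\quad \dot\beta=dh,\quad \dot g=h+wg,\qquad
h=\frac g\lambda+2(a\beta-b\alpha),\quad w=2(bc-ad).
\tag{2.2}
$$

At an overlapping site, $g$ jumps exactly where $n$ has a point mass, so the product $ng$ is ambiguous. We treat the ambiguity as an unknown $\sigma_k(t)$ and impose

$$
[f]=0,\qquad [g]=2\lambda m_kf,\qquad [f_x]=-2n_k\bar g-2\lambda\sigma_kf.
\tag{2.3}
$$

Let us determine when (2.1) preserves these conditions. In the following computation, dots are derivatives along $x_k(t)$, and $u_x$, $v_x$, $w$ stand for their means. Put $\delta=m_kv-n_ku$. From $[u_x]=-2m_k$ and $[v_x]=-2n_k$ we get $[w]=2\delta$ and $[h]=-u[f_x]$. Hence

$$
\tfrac{d}{dt}[f]=(\dot x_k-uv)[f_x],
$$

and we take $\dot x_k=uv$; this is forced unless $n_k=\sigma_k=0$. Then (2.1) gives

$$
\begin{aligned}
\dot f&=v(\bar g/\lambda+u_xf), &
\tfrac{d}{dt}[g]&=-u[f_x]+2\delta\bar g+2\lambda m_kwf,\\
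\dot{\bar g}&=\bar h+w\bar g+\lambda m_k\delta f, &
\tfrac{d}{dt}[f_x]&=-2n_k\bar h-uv_x[f_x].
\end{aligned}
$$

Substituting these expressions and (2.3), we find

$$
\tfrac{d}{dt}\bigl([g]-2\lambda m_kf\bigr)=2\lambda f\bigl(\sigma_ku+m_k(w-u_xv)-\dot m_k\bigr)
$$

and

$$
\begin{aligned}
\tfrac{d}{dt}\bigl([f_x]+2n_k\bar g+2\lambda\sigma_kf\bigr)
={}&2\bar g\bigl(\dot n_k+n_k(uv_x+w)+\sigma_kv\bigr)\\
&+2\lambda f\bigl(\dot\sigma_k+\sigma_k(uv_x+u_xv)+m_kn_k\delta\bigr).
\end{aligned}
$$

The values $f$ and $\bar g$ are arbitrary, so we have proved the following.

**Theorem 2.1.** *Let $\dot x_k=u(x_k)v(x_k)$. The evolution (2.1) preserves the jump conditions (2.3) if and only if*

$$
\begin{aligned}
\dot m_k&=m_k(uv_x-2u_xv)+\sigma_ku,\\
\dot n_k&=n_k(u_xv-2uv_x)-\sigma_kv,\\
\dot\sigma_k&=-\sigma_k(uv_x+u_xv)+m_kn_k(n_ku-m_kv),
\end{aligned}
\tag{2.4}
$$

*where the right-hand sides are evaluated at $x_k$ and $u_x,v_x$ denote means.*

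From now on "the system (2.4)" includes the equations $\dot x_k=uv$. It reduces to the usual GX peakon ODEs when $m_kn_k=\sigma_k=0$, and to the Novikov peakon ODEs when $m_k=n_k$ and $\sigma_k=0$. It is invariant under the exchange $(m_k,n_k,\sigma_k)\mapsto(n_k,m_k,-\sigma_k)$. The combinations

$$
s_k^\pm=m_kn_k\pm\sigma_k
$$

satisfy $\dot s_k^\pm=-s_k^\pm(uv_x+u_xv\pm\delta)$.

*Remark 2.2.* Defining $ng$ by a fixed weighted mean of the one-sided values of $g$ amounts to fixing the ratio $s_k^+:s_k^-$. Unless the mean is one-sided, this ratio is preserved only while $m_kv(x_k)=n_ku(x_k)$. That identity holds in the Novikov reduction but not in general, which explains the need for $\sigma_k$.

The system (2.4) is also the one selected by non-overlapping solutions of the PDE. If $x_k=x_{k+1}$, then $\dot x_k=\dot x_{k+1}$, so coincidence of two sites is an invariant condition. Two consecutive jumps (2.3) at one point compose to a jump of the same form, with parameters

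$$
m_k+m_{k+1},\qquad n_k+n_{k+1},\qquad \sigma_k+\sigma_{k+1}+m_kn_{k+1}-n_km_{k+1}.
$$

By Theorem 2.1, these fused variables again satisfy (2.4). In particular, a site with $n_k\ne0$ is the fusion of three non-overlapping peakons. From left to right, they are a $u$-peakon of amplitude $s_k^+/(2n_k)$, a $v$-peakon of amplitude $n_k$, and a $u$-peakon of amplitude $s_k^-/(2n_k)$.

Start these three at $x_k-\varepsilon$, $x_k$ and $x_k+\varepsilon$. The vector field (2.4) is analytic also at coinciding positions. Hence the resulting non-overlapping solutions converge, as $\varepsilon\to0$, to the overlapping one, on a time interval independent of $\varepsilon$.

*Example 2.3.* For a single site on the line, $\sigma$ is constant and

$$
u=m(0)e^{\sigma t}e^{-|x-x_1(t)|},\qquad v=n(0)e^{-\sigma t}e^{-|x-x_1(t)|},\qquad \dot x_1=m(0)n(0).
$$

The initial profiles do not depend on $\sigma$. So the solution map of (1.1) has no $H^1$-continuous extension from non-overlapping to overlapping peakon profiles.

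We can also pass to *interlacing* configurations, in which $u$-peakons and $v$-peakons alternate. At a $u$-peakon we have $[a]=-m_ke^{-x_k}$, $[b]=m_ke^{x_k}$ and $[c]=[d]=0$. Direct substitution shows that its equations of motion are equivalent to

$$
\tfrac d{dt}[a]=[aw],\qquad \tfrac d{dt}[b]=[bw].
$$

These equations telescope over consecutive $u$-peakons. Two such peakons can therefore be replaced by one with the same total jumps, without affecting the other sites. Splitting each overlapping site into three and then merging in this way, we obtain an interlacing solution. Its $v$-peakons are $(x_k,n_k)$, and its $u$-peakons $(\tilde x_k,\tilde m_k)$ are given by

$$
\tilde m_ke^{\pm\tilde x_k}=\frac{s_k^-}{2n_k}e^{\pm x_k}+\frac{s_{k+1}^+}{2n_{k+1}}e^{\pm x_{k+1}}.
\tag{2.5}
$$

Conversely, for periodic interlacing initial data with $x_k<\tilde x_k<x_{k+1}$, the linear equations (2.5) determine nonzero numbers $s_k^\pm$. Thus every periodic interlacing solution arises in this way.

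## 3 The time evolution and a Fredholm equation

Fix a gap, and represent solutions of the spatial problem by their vectors $Y=(\alpha,\beta,g)^T$ in that gap. At $\lambda=0$ the solutions $(f,g)=(e^x,0)$, $(e^{-x},0)$ and $(v,1)$ have the vectors

$$
Y_+=(1,0,0)^T,\qquad Y_-=(0,1,0)^T,\qquad Y_0=(c,d,1)^T.
\tag{3.1}
$$

We continue them holomorphically to small $\lambda$, keeping the displayed entries $1$ fixed.

- On the circle, we take Floquet solutions, $(f,g)(x+\ell)=\mu\,(f,g)(x)$. This is possible because the multipliers $e^\ell,e^{-\ell},1$ at $\lambda=0$ are distinct.
- On the line, $Y_+$ is the solution with $\beta=g=0$ in gap $0$, and $Y_-$ is the one with $\alpha=g=0$ in gap $N$. For $Y_0$ we require $\beta=0$ in gap $0$ and $\alpha=0$ in gap $N$. All three are rational in $\lambda$.

The evolution (2.2) preserves each of these conditions. On the circle this follows from periodicity, and on the line from $b_0=d_0=a_N=c_N=0$. Let $U(t,\lambda)$ be the fundamental matrix of (2.2), with $U(0,\lambda)=I$.

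**Lemma 3.1.** *With $O(\lambda)$ denoting holomorphic functions vanishing at $\lambda=0$,*

$$
UY_\pm(0,\lambda)=\bigl(1+O(\lambda)\bigr)Y_\pm(t,\lambda),\qquad
UY_0(0,\lambda)=e^{t/\lambda}\bigl(1+O(\lambda)\bigr)Y_0(t,\lambda).
$$

*Proof.* In each case $UY(0,\lambda)=\kappa Y(t,\lambda)$ for a scalar $\kappa(t,\lambda)$. For $Y_\pm$ we have $g=O(\lambda)$, so $h$ is holomorphic, and $\dot\kappa/\kappa$ equals $ch$ or $dh$. The third equation of (2.2) reads $(\dot\kappa/\kappa)g+\dot g=h+wg$, which shows that $h=O(\lambda)$. For $Y_0$ the same equation gives

$$
\dot\kappa/\kappa=\lambda^{-1}+2(ad-bc)+w+O(\lambda)=\lambda^{-1}+O(\lambda).\qquad\square
$$

At $t=0$, let the column $\xi(\lambda)$ consist of the first two entries of $Y_0$. Let the row $\lambda\omega(\lambda)$ consist of the first two entries of the last row of $(Y_+,Y_-,Y_0)^{-1}$. By (3.1), $\xi$ and $\omega$ are holomorphic at $0$. For a convergent series $\phi=\sum\phi_j\lambda^j$, we write $\hat\phi(s)=\sum\phi_js^j/j!$, which is an entire function.

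Write the first two rows of $U$ as $(X\ \ y)$, with $X$ of size $2\times2$. The system (2.2) is holomorphic at $\lambda=\infty$, where $\dot\alpha$ and $\dot\beta$ do not involve $g$. So $X$ contains only nonpositive powers of $\lambda$, and $y$ only negative powers. Expanding $U$ in the basis $Y_+,Y_-,Y_0$ and using Lemma 3.1, we get

$$
X\xi+y=e^{t/\lambda}\chi,\qquad X=I+O(\lambda)+\lambda e^{t/\lambda}\chi\,\omega,
\tag{3.2}
$$

where $\chi(\lambda)$ is a holomorphic column with $\chi(0)=(c(t),d(t))^T$.

Put $\eta(s)=\hat\chi(t-s)$. For $j\ge0$, the coefficient of $\lambda^j$ in $e^{t/\lambda}\chi$ is $(-1)^j\eta^{(j)}(0)$, and the coefficient of $\lambda^{-j-1}$ is $\int_0^t\eta(s)\,s^j\,ds/j!$. The second relation in (3.2) therefore gives

$$
X=I+\sum_{i,r\ge0}\lambda^{-r}\int_0^t\frac{s^{i+r}}{(i+r)!}\,\eta(s)\,ds\;\omega_i .
$$

We insert this into the first relation and compare coefficients of $\lambda^j$ for $j\ge0$:

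$$
(-1)^j\eta^{(j)}(0)=\xi_j+\sum_{i,r\ge0}(\omega_i\xi_{j+r})\int_0^t\frac{s^{i+r}}{(i+r)!}\,\eta(s)\,ds .
$$

All these series converge absolutely, since $\xi_j$ and $\omega_i$ grow at most geometrically. Summing the Taylor series of $\eta$, we obtain

$$
\eta(s)=\hat\xi(-s)+\int_0^tK(s,s')\eta(s')\,ds',\qquad
K(s,s')=\frac{\partial}{\partial s'}\int_0^{s'}\hat\omega(s'-r)\,\hat\xi(r-s)\,dr.
\tag{3.3}
$$

The kernel is scalar, entire, and determined by the initial data. The quantity we want is $\eta(t)=\chi(0)$. Fredholm's formulas solve (3.3) for small $t$, with the following result.

**Theorem 3.2.** *For every solution of (2.4), on the circle or the line, and in every gap,*

$$
\bigl(c(t),d(t)\bigr)^T=\mathcal N(t)/\tau(t),
$$

*where, componentwise in $\hat\xi$,*

$$
\begin{aligned}
\tau(t)&=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{[0,t]^r}\det\bigl(K(s_i,s_j)\bigr)\,ds,\\
\mathcal N(t)&=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{[0,t]^r}
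\det\begin{pmatrix}\hat\xi(-t)&K(t,s_j)\\ \hat\xi(-s_i)&K(s_i,s_j)\end{pmatrix}ds .
\end{aligned}
$$

*The coefficients $(a,b)$ are given by the same formula applied to the data $(n_k,m_k,-\sigma_k)$.*

By Hadamard's inequality, $\tau$ and $\mathcal N$ are entire, and $\tau(0)=1$. Thus $a_k,b_k,c_k,d_k$ extend meromorphically to all complex $t$. The peakons are recovered from

$$
m_ke^{x_k}=b_k-b_{k-1},\qquad m_ke^{-x_k}=a_{k-1}-a_k,
\tag{3.4}
$$

and the corresponding relations for $n_k$. On the line, $\xi$ and $\omega$ are rational, so $K$ is an exponential polynomial. It then has finite rank, and $\tau$ and $\mathcal N$ are finite determinants of elementary functions.

*Example 3.3.* On the line, take a $u$-peakon followed by a $v$-peakon, and consider the middle gap. With $b,c$ denoting initial values, $\xi=(c,0)^T$ and $\omega=\bigl(-2b/(1-2\lambda bc),\,0\bigr)$. Hence $K=-2bc\,e^{2bcs'}$ and $\tau=e^{2bct}$. This gives $c(t)=c\,e^{-2bct}$, in agreement with direct integration of (2.4).

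## 4 The periodic problem and its spectral curve

We now work on the circle and assume that $s_k^\pm\neq0$ for all $k$. This includes all Novikov data and, through (2.5), all interlacing GX data. Let $f_k=f(x_k)$, let $G_k$ be the value of $g/\lambda$ in gap $k$, and put $S_k=\sinh(x_{k+1}-x_k)$. The jump conditions become

$$
\begin{gathered}
G_k-G_{k-1}=2m_kf_k,\\
\frac{f_{k+1}}{S_k}+\frac{f_{k-1}}{S_{k-1}}-C_kf_k
=-2\lambda(n_kG_{k-1}+s_k^+f_k)=-2\lambda(n_kG_k-s_k^-f_k),
\end{gathered}
$$

where $C_k=\coth(x_{k+1}-x_k)+\coth(x_k-x_{k-1})$. For $Z_k=(f_{k+1},G_k,f_k)^T$ this is a recurrence $Z_k=L_kZ_{k-1}$. The matrix $L_k$ is linear in $\lambda$, has determinant $S_k/S_{k-1}$, and satisfies

$$
L_k=-2\lambda S_k\,e_1(s_k^+,n_k,0)+O(1),\qquad
L_k^{-1}=2\lambda S_{k-1}\,e_3(0,-n_k,s_k^-)+O(1)
\tag{4.1}
$$

as $\lambda\to\infty$, where $e_1,e_2,e_3$ are the unit columns.

The monodromy matrix $M_k=L_{k+N}\cdots L_{k+1}$ has the characteristic equation

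$$
F(\lambda,\mu)=\mu^3-p(\lambda)\mu^2+q(\lambda)\mu-1=0,\qquad p=\operatorname{tr}M_k,\quad q=\operatorname{tr}M_k^{-1}.
\tag{4.2}
$$

This curve is independent of $k$, and by Theorem 2.1 also of $t$. By (4.1), both $p$ and $q$ have degree $N$.

*We assume that the affine curve (4.2) is nonsingular.* Proposition 4.2 will show that this is the generic case. The curve is then irreducible. Otherwise $F$ would have a factor $\mu-\mu_0$ with $\mu_0$ constant, and the two factors would meet at a zero of the nonconstant polynomial $F_\mu(\lambda,\mu_0)=2\mu_0^2-\mu_0p(\lambda)+\mu_0^{-1}$. Let $\Gamma$ be its smooth compactification, and let $Z_k(P)$, $P\in\Gamma$, be a nonzero meromorphic Floquet solution. One may take for $Z_0$ a nonzero column of the adjugate of $M_0-\mu I$.

Over $\lambda=0$ lie three points $P_+,P_0,P_-$, with $\mu=e^\ell,1,e^{-\ell}$. By (3.1), the direction of $Z_k$ is $(e^{\pm x_{k+1}},*,e^{\pm x_k})^T$ at $P_\pm$, and $e_2$ at $P_0$.

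At infinity, (4.1) shows that $\lambda^{-N}M_k$ and $\lambda^{-N}M_k^{-1}$ tend to nonzero multiples of

$$
e_1(s_{k+1}^+,n_{k+1},0)\qquad\text{and}\qquad e_3(0,-n_k,s_k^-),
$$

respectively. Each limit has a simple nonzero eigenvalue. So there are three points $Q_+,Q_0,Q_-$ over $\lambda=\infty$, at which $\mu$ is of order $\lambda^N,1,\lambda^{-N}$. The eigenvector at $Q_0$ is annihilated by the left eigenvectors at $Q_\pm$. Hence the directions of $Z_k$ at $Q_+,Q_0,Q_-$ are

$$
e_1,\qquad \bigl(-n_{k+1}/s_{k+1}^+,\;1,\;n_k/s_k^-\bigr)^T,\qquad e_3,
\tag{4.3}
$$

and these are linearly independent. The recurrence now gives

$$
\begin{aligned}
&\text{at }Q_+: && f_{k+1}\sim-2\lambda S_ks_k^+f_k, && G_k/f_k\to2m_k,\\
&\text{at }Q_-: && f_{k-1}\sim2\lambda S_{k-1}s_k^-f_k,\\
&\text{at }Q_0: && f_k/G_k\to n_k/s_k^-, && G_k/G_{k-1}\to-s_k^-/s_k^+.
\end{aligned}
\tag{4.4}
$$

The discriminant of $F$ has degree $4N$, so $\Gamma$ has genus $\gamma=2N-2$ by the Riemann–Hurwitz formula.

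At $t=0$, let $\mathcal D_k$ be the smallest divisor such that the components of $Z_k$ belong to the Riemann–Roch space $\mathcal L(\mathcal D_k)$. Since $L_k$ is invertible for finite $\lambda$, (4.4) implies

$$
\mathcal D_k=\mathcal D_0+k(Q_+-Q_-).
$$

We claim that $\deg\mathcal D_k=\gamma+2$, and that the components of $Z_k$ form a basis of $\mathcal L(\mathcal D_k)$. Because $\mu Z_k=M_kZ_k$, their span over $\mathbf C[\lambda]$ is a fractional ideal of the Dedekind ring $\mathbf C[\lambda,\mu]/(F)$. It therefore consists of all meromorphic functions whose divisor is at least $-\mathcal D_k$ on the affine curve.

Let $\rho(\lambda)$ be a polynomial row of degree $r$. Since the vectors (4.3) are independent, the pole of $\rho Z_k$ at one of the points at infinity exceeds the bound $\mathcal D_k$ by exactly $r$. Thus

$$
\mathcal L\bigl(\mathcal D_k+r(Q_++Q_0+Q_-)\bigr)=\{\rho Z_k:\deg\rho\le r\},
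$$

and this space has dimension $3r+3$. The case $r=0$, together with Riemann–Roch for large $r$, proves the claim.

Consider next three linear combinations $\varphi$ of these components, each paired with a divisor $E$:

$$
(\varphi,E)=(f_k,\ P_0+Q_+),\qquad (G_k,\ Q_++Q_-),\qquad (\alpha_k,\ P_0+P_-).
\tag{4.5}
$$

Here $\alpha_k=(f_{k+1}e^{-x_k}-f_ke^{-x_{k+1}})/(2S_k)$ is the coefficient $\alpha$ in gap $k$. In each case the directions of $Z_k$ at the two points of $E$ are independent, and $\varphi$ annihilates both. So $\varphi$ spans $\mathcal L(\mathcal D_k-E)$, and

$$
D=(\varphi)+\mathcal D_k-E
$$

is a nonspecial effective divisor of degree $\gamma$.

Now let $Z_k$ evolve by (2.2). In the variables $(\alpha,\beta,g/\lambda)$, that system is holomorphic for all $\lambda\ne0$, including $\infty$. Hence the divisor of $Z_k$ does not change away from $\lambda=0$. By Lemma 3.1 the same is true over $\lambda=0$, once a factor $e^{t/\lambda}$ is removed at $P_0$. The vanishing conditions (4.5) hold at every time. Therefore $\varphi(t,P)/\varphi(0,P)$ is a Baker–Akhiezer function: its poles are bounded by $D$, and it has the exponential singularity $e^{t/\lambda}$ at $P_0$.

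Fix a canonical homology basis. Let $\theta$ be the Riemann theta function, $\mathcal A$ the Abel map, and $\mathcal K$ the vector of Riemann constants. Riemann's theorem states that, for nonspecial $D$, the zero divisor of $\theta(\mathcal A(P)-\mathcal A(D)-\mathcal K)$ is $D$ (see [5]). Let $\Omega$ be the Abelian integral with zero $a$-periods whose only pole is at $P_0$, where $\Omega=\lambda^{-1}+O(\lambda)$. Let $2\pi iV$ be its vector of $b$-periods.

We evaluate $\mathcal A$ and $\Omega$ along common paths. By Abel's theorem for the function $\lambda$, the path to $Q_0$ can be chosen so that $\mathcal A(Q_++Q_0+Q_-)=\mathcal A(P_++P_0+P_-)$ in $\mathbf C^\gamma$. For divisors $E'$ of degree three, put

$$
T_k(E')=\frac{\theta(z_k+\mathcal A(E')+tV)}{\theta(z_k+\mathcal A(E'))},\qquad
z_k=-\mathcal A(\mathcal D_0)-\mathcal K-k\,\mathcal A(Q_+-Q_-).
$$

Then

$$
\frac{\varphi(t,P)}{\varphi(0,P)}=C_\varphi(t)\,e^{t\Omega(P)}\,T_k(P+E).
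\tag{4.6}
$$

Indeed, $e^{t\Omega(P)}T_k(P+E)$ is single-valued and has the required poles and exponential singularity. The quotient of the left-hand side by it is meromorphic, with poles bounded by a divisor that is nonspecial for small $t$. So the quotient is independent of $P$.

It remains to evaluate (4.6) at the six special points. Define

$$
\begin{aligned}
T_k^\pm&=T_k(P_\pm+P_0+Q_+), & A_k&=T_k(P_0+Q_++Q_-),\\
T_k^m&=T_k(2Q_++Q_-), & B_k&=T_k(P_++P_0+P_-),\\
T_k^n&=T_k(P_0+Q_++Q_0), & R_k&=(T_k^+T_k^-)^{1/2},\\
T_k^v&=T_k(2P_0+Q_+),
\end{aligned}
$$

with $R_k=1$ at $t=0$, and define $\nu,\varpi$ by $\Omega(P_\pm)=\varpi\pm\nu$. Note that $T_k(P_0+2Q_+)=A_{k-1}$.

Write $\varphi[P]$ for the value of (4.6) at $P$, with $e^{t/\lambda}$ removed at $P_0$. Lemma 3.1 gives

$$
f_k[P_\pm]=e^{\pm(x_k(t)-x_k(0))},\qquad G_k[P_0]=1,\qquad \alpha_k[P_+]=1.
$$

These relations determine $x_k(t)$, and show that the three factors $C_\varphi$ are $e^{-\varpi t}/R_k$, $1/A_k$ and $e^{-(\varpi+\nu)t}/B_k$, respectively.

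Abbreviate $y(t)/y(0)$ by $\langle y\rangle$. From (4.4), from $2S_k\alpha_k\sim e^{-x_k}f_{k+1}$ at $Q_+$, and from (3.1), we obtain

$$
\begin{aligned}
\langle S_k\rangle&=\frac{f_k[P_-]\,f_{k+1}[Q_+]}{\alpha_k[Q_+]}, &
\langle S_ks_k^+\rangle&=\frac{f_{k+1}[Q_+]}{f_k[Q_+]}, &
\langle S_{k-1}s_k^-\rangle&=\frac{f_{k-1}[Q_-]}{f_k[Q_-]},\\
\langle m_k\rangle&=\frac{G_k[Q_+]}{f_k[Q_+]}, &
\langle n_k/s_k^-\rangle&=\frac{f_k[Q_0]}{G_k[Q_0]}, &
\langle v(x_k)\rangle&=f_k[P_0].
\end{aligned}
$$

The theta function in the denominator of $T_k(P+E)$ vanishes exactly when $P$ belongs to $D$. By the directions of $Z_k$ found above and by (4.4), this happens in none of the evaluations, except in $T_k^m$, $T_k^n$ or $T_k^v$ when $m_k$, $n_k$ or $v(x_k)$, respectively, is initially zero. Substitution of (4.6) now yields the solution.

**Theorem 4.1.** *Suppose that all $s_k^\pm(0)\neq0$ and that the curve (4.2) is nonsingular. Then the periodic solution of (2.4) is*

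$$
\begin{aligned}
x_k(t)&=x_k(0)+\nu t+\frac12\ln\frac{T_k^+}{T_k^-},\\
m_k(t)&=m_k(0)\,e^{\varpi t}\,\frac{R_kT_k^m}{A_{k-1}A_k}, &
n_k(t)&=n_k(0)\,e^{-\varpi t}\,\frac{R_kT_k^n}{B_{k-1}B_k},\\
s_k^+(t)&=s_k^+(0)\,\frac{R_k^2}{A_{k-1}B_k}, &
s_k^-(t)&=s_k^-(0)\,\frac{R_k^2}{A_kB_{k-1}}.
\end{aligned}
\tag{4.7}
$$

*Moreover,*

$$
S_k(t)=S_k(0)\,\frac{A_kB_k}{R_kR_{k+1}},\qquad
v(x_k(t),t)=v(x_k(0),0)\,e^{-\varpi t}\,\frac{T_k^v}{R_k}.
\tag{4.8}
$$

*The formulas for $m_k$, $n_k$ and $v(x_k)$ each assume that the corresponding initial value is nonzero. The periodic Novikov solution, for any signs, is the case $m_k=n_k$, $s_k^\pm=m_k^2$. The periodic interlacing GX solution is obtained from (2.5).*

We derived these identities for small $t$, and they persist by analytic continuation. We still have to show that the nonsingularity assumption is generic, in particular within the Novikov reduction.

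**Proposition 4.2.** *Let $N\ge2$. For any fixed positions, the Novikov curve is nonsingular for all $(m_1,\dots,m_N)$ outside a proper algebraic subset. The GX curve is nonsingular outside a proper analytic subset of the overlapping, or of the interlacing, initial data.*

*Proof.* In the Novikov case, let $(f,g)$ and $(\tilde f,\tilde g)$ be solutions at $\lambda$ and $-\lambda$. By (2.3), the expression $f\tilde f_x-f_x\tilde f+g\tilde g/\lambda$ is independent of $x$. This pairing is nondegenerate, so $q(\lambda)=p(-\lambda)$. Writing $p=1+2\cosh\ell+\sum_{j=1}^NH_j\lambda^j$, we get

$$
F=F(0,\mu)+\sum_{j=1}^NH_j\,\lambda^j\mu\bigl((-1)^j-\mu\bigr).
$$

The factors multiplying $H_1$ and $H_2$ vanish simultaneously only if $\lambda\mu=0$. The curve does not meet $\mu=0$, and it is nonsingular over $\lambda=0$. By Bertini's theorem it is nonsingular for all $H$ in a nonempty Zariski open set.

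The rescaling $(m_k,\lambda,g)\mapsto(\varepsilon m_k,\varepsilon^{-2}\lambda,\varepsilon^{-1}g)$ preserves (2.3), so $H_j$ is homogeneous of degree $2j$ in the amplitudes. It has degree at most two in each of them. The coefficient of $m_1^2\cdots m_j^2$ is $(-2)^j$ times the product of the hyperbolic sines of the cyclic distances between $x_1,\dots,x_j$. This is nonzero, so $m_1^2\cdots m_j^2$ is the lexicographically leading monomial of $H_j$. These monomials are multiplicatively independent. Hence $H_1,\dots,H_N$ are algebraically independent, which proves the first assertion.

Among pairs $(p,q)$ of degree exactly $N$, singularity is a Zariski closed condition: the discriminant has constant degree, so singular points cannot escape to infinity. This condition fails for some Novikov data. It therefore fails outside a proper analytic subset of the connected space of overlapping data. Finally, (2.5) identifies the interlacing data analytically with an open subset of that space. $\square$

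*Example 4.3.* For $N=1$ the curve is

$$
(\mu-1)(\mu^2-2\mu\cosh\ell+1)+2\lambda\mu(s^+\mu+s^-)\sinh\ell=0.
$$

In the nonsingular case it has genus zero, so all $T_k$ equal $1$. With $\kappa=\coth(\ell/2)$, one finds $\Omega=\kappa(s^+\mu+s^-)/(\mu-1)$. Hence $\nu=\kappa^2m_1n_1$ and $\varpi=\kappa\sigma_1$. This agrees with (2.4), since $u(x_1)=\kappa m_1$ and $v(x_1)=\kappa n_1$.

*Remark 4.4.* The Novikov curve has the involution $(\lambda,\mu)\mapsto(-\lambda,1/\mu)$, whose fixed points are $P_0$ and $Q_0$. Its Prym variety therefore has dimension $N-1$. By the bilinear relations, $V$ is proportional to the vector of values of the normalized holomorphic differentials at $P_0$. Invariant differentials vanish there, so $V$ is tangent to the Prym variety. For $N=2$, the velocities $\dot x_k$ are consequently elliptic functions of $t$.

## 5 The Novikov equation and collisions on the circle

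Let $u=v$ be periodic, with nonzero amplitudes of arbitrary signs, and put $u_k(t)=u(x_k(t),t)$. The equations of motion are $\dot x_k=u_k^2$ and $\dot m_k=-m_ku_k\bar u_x$. Theorem 3.2 extends the solution meromorphically in $t$. We now show that this extension describes a wave for all real times.

Inside the gaps, define

$$
\Phi=u_t+u^2u_x,\qquad \Psi=u_{xt}+u^3+\tfrac12uu_x^2 .
$$

If $\rho(t)$ is either one-sided slope of $u$ at $x_k$, the corresponding one-sided values are

$$
\Phi=\dot u_k,\qquad \Psi=\dot\rho+\tfrac12u_k\rho^2.
\tag{5.1}
$$

The equations of motion imply that $\Phi$ and $\Psi$ are continuous across the sites. Since $u_{xx}=u$ in the gaps,

$$
\Phi_x=\Psi+\tfrac32uu_x^2,\qquad \Psi_x=\Phi+3u^2u_x+\tfrac12u_x^3.
\tag{5.2}
$$

Eliminating $\Psi$ gives the standard weak form of the Novikov equation,

$$
(1-\partial_x^2)(u_t+u^2u_x)+\partial_x\bigl(u^3+\tfrac32uu_x^2\bigr)+\tfrac12u_x^3=0.
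\tag{5.3}
$$

Put $\mathcal E=u^2+u_x^2$ and $\mathcal F=u^4+2u^2u_x^2-\tfrac13u_x^4$. From (5.2) one also verifies

$$
\begin{aligned}
\mathcal E_t+(u^2\mathcal E)_x&=(2u\Psi-u^4)_x,\\
\mathcal F_t+(u^2\mathcal F)_x&=\bigl(\tfrac43\Phi^2-\tfrac43\Psi^2+4u^3\Psi-\tfrac53u^6\bigr)_x .
\end{aligned}
$$

The sites move with velocity $u^2$, and the expressions differentiated on the right are continuous. So the integrals of $\mathcal E$ and $\mathcal F$ over a period are conserved. They bound $\|u\|_\infty$ and $\int u_x^4\,dx$. The periodic equations for $\Phi\pm\Psi$ obtained from (5.2) then bound $\|\Phi\|_\infty$ and $\|\Psi\|_\infty$. All these bounds depend only on $\ell$ and the two conserved integrals.

Suppose that the solution is regular and strictly ordered on one side of a time $t_0$. By (3.4), $e^{2x_k}$ is meromorphic, and $\dot x_k$ is bounded. Hence $x_k$ is analytic at $t_0$. The functions $u_k$ and $\Psi(x_k)$ are then meromorphic at $t_0$ and bounded on one side, so they are analytic too.

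Let $\rho_k$ and $\rho_k'$ be the slopes at the left and right ends of gap $k$. Their difference is the integral of $u$ over the gap, which is bounded. They therefore have poles of the same order $j_k\ge0$ at $t_0$. If $j_k>0$, we divide the second relation in (5.1) by the slope and obtain

$$
u_k\rho_k=\frac{2j_k}{t-t_0}+O(1),\qquad u_{k+1}\rho_k'=\frac{2j_k}{t-t_0}+O(1).
\tag{5.4}
$$

These relations hold trivially when $j_k=0$. The explicit form of $u$ in a gap gives

$$
u_k\rho_k+u_{k+1}\rho_k'=(u_{k+1}^2-u_k^2)\coth(x_{k+1}-x_k)=\dot S_k/S_k .
$$

Consequently,

$$
\frac{\dot S_k}{S_k}=\frac{4j_k}{t-t_0}+O(1),\qquad
\frac{\dot m_k}{m_k}=-\frac{j_{k-1}+j_k}{t-t_0}+O(1).
$$

Thus $S_k$ has a zero of order exactly $4j_k$, and the ordering is the same on both sides of $t_0$. The amplitude $m_k$ has a pole of order exactly $j_{k-1}+j_k$; in particular it never vanishes. On the other hand, $2m_k=\rho_{k-1}'-\rho_k$ has a pole of order at most $\max(j_{k-1},j_k)$. It follows that $\min(j_{k-1},j_k)=0$, so adjacent gaps cannot collapse together.

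A collapsing gap contributes $O(|t-t_0|^{2j_k})$ to $\int\mathcal E\,dx$, and the coefficients in the other gaps are analytic. So $u$ is continuous in $H^1$ at $t_0$, and (5.3) holds weakly across $t_0$. The two conservation laws persist beyond $t_0$ as identities between meromorphic functions. Collision times are poles of the meromorphic functions $m_k^2$ and cannot accumulate. The argument therefore extends the solution to all real $t$, with $x_k$ and $u_k$ globally Lipschitz.

For the long-time behaviour we use an elementary observation. Let $\zeta(t)$ be a dense one-parameter subgroup of a compact torus $\mathbf T$. Let $O\subset\mathbf T$ be an open set that every orbit misses only at a discrete set of times. Suppose that $\phi$ is uniformly continuous on $\mathbf R$, and that $\phi(t)=\Theta(\zeta(t))$ whenever $\zeta(t)\in O$, with $\Theta$ continuous on $O$. Then $\phi$ extends continuously to $\mathbf T$, which means that it is quasi-periodic. Indeed, if $\zeta(t_i)\to\zeta_*$, there are arbitrarily small $s$ with $\zeta_*+\zeta(s)\in O$. For these $s$, the sequence $\phi(t_i+s)$ converges, and uniform continuity makes $\phi(t_i)$ converge.

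Assume now that the curve is nonsingular, and let $\mathbf T$ be the closure of $\mathbf RV$ in its Jacobian. A quotient of two translates of $\theta$ is multiplied by a constant under each lattice translation. It becomes lattice periodic after multiplication by the exponential of a suitable real-linear function. Hence (4.7) takes the form

$$
x_k(t)=c_*t+\Theta_k(tV),
$$

with $\Theta_k$ continuous away from two translates of the theta divisor. These divisors do not contain $0$, and every orbit is dense in $\mathbf T$. By analyticity, each orbit meets them only at a discrete set of times. The observation shows that $x_k-c_*t$ is quasi-periodic. The constant $c_*$ is independent of $k$ because the ordering is preserved.

If $u_k\not\equiv0$, choose the origin of time so that $u_k(0)\ne0$. Using $R_k=e^{x_k(t)-x_k(0)-\nu t}\,T_k^-$ in (4.8), we similarly get $u_k=e^{\epsilon t}\tilde\Theta_k(tV)$ for a constant $\epsilon\in\mathbf C$. Take times $t_i\to\pm\infty$ with $t_iV\to0$ in $\mathbf T$. Then $u_k(t_i)=e^{\epsilon t_i}(u_k(0)+o(1))$, so boundedness forces $\operatorname{Re}\epsilon=0$. The observation, applied to $\zeta(t)=(tV,e^{\epsilon t})$, shows that $u_k$ is quasi-periodic.

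Finally, suppose that some collision has $j_k$ odd. Then $m_k$ changes sign there. Away from collisions, $m_k$ is a continuous function of the quasi-periodic quantities $x_j-c_*t$ and $u_j$. So the sign change recurs in every sufficiently long time interval. Since $m_k$ never vanishes, each recurrence contains a collision. We summarize.

**Theorem 5.1.** *For any periodic Novikov multipeakon initial data, Theorem 3.2 defines a weak solution for all real $t$, continuous in $H^1$ and with constant $H^1$ norm. The functions $x_k$ and $u_k$ are real analytic on $\mathbf R$.*

*Collisions occur at isolated times, and only two peakons meet at any collision point. For each collision there is an integer $j\ge1$ such that their distance vanishes to order $4j$, their amplitudes have poles of order $j$, and their heights $u_k$, $u_{k+1}$ vanish to order $j-1$.*

*If the spectral curve is nonsingular, the solution is given by (4.7), and there is a constant $c_*$ such that all $x_k-c_*t$ and $u_k$ are quasi-periodic. In that case, if one collision occurs at a point where $u\ne0$, then collisions recur forever at bounded intervals.*

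## 6 Further comments and related literature

The closest earlier solutions are on the line. Pure Novikov peakons were found by Hone, Lundmark and Szmigielski [9]; see Chang [2] for recent developments. The peakon–antipeakon case is due to Kardell and Lundmark [12], who also found contact orders divisible by four. Interlacing GX peakons were solved in [15, 16], and non-interlacing ones by Shuaib and Lundmark [21]. The merging behind (2.5) is the "effective peakon" of the latter work, described also in [17]. Chang and Szmigielski [3] used Lax compatibility to select a regularization for the modified Camassa–Holm equation, and likewise arrived at one-sided rules. Our departure from that approach is to let the regularization evolve.

On the circle, Camassa–Holm peakons were treated by Beals, Sattinger and Szmigielski [1] and by Eckhardt and Kostenko [6], using second-order spectral problems. For the Novikov equation, Himonas, Holliman and Kenig [8] constructed colliding periodic two-peakon solutions by means of estimates. Trigonal curves have been used for algebro-geometric solutions of the Degasperis–Procesi hierarchy [11]. We know of no earlier exact formulas for general periodic Novikov or GX multipeakons.

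The general methods are classical. Section 3 reduces a loop group factorization, of the kind studied in [20], to an equation of Gelfand–Levitan type. Section 4 follows the Baker–Akhiezer method of Krichever [13] and the treatment of periodic difference operators by van Moerbeke and Mumford [18].

The conserved densities $\mathcal E$ and $\mathcal F$ are known, and underlie the theory of conservative solutions of Chen, Chen and Liu [4]. For strong solutions on the line, Liu, Luo and Yin [14] recently obtained an analytic extension along characteristics and a blow-up rate of the form (5.4).

Some limitations remain. The theta formulas require a nonsingular curve and $s_k^\pm\neq0$, possibly after the change of variables (2.5); other data are covered by Theorem 3.2 only. Overlapping GX solutions are defined here through the Lax pair and as limits of non-overlapping solutions, not through a distributional form of (1.1). For GX data of mixed signs, our formulas describe the wave only up to the first singularity, where shockpeakons can form [16].
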